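\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{parskip}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Db}{\mathsf{D}^b}
\newcommand{\Kb}{\mathsf{K}^b}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\fl}{\mathsf{fl}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\silt}{\mathsf{2-silt}}
\DeclareMathOperator{\psilt}{\mathsf{2-presilt}}
\DeclareMathOperator{\cone}{\mathsf{cone}}
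\DeclareMathOperator{\SFan}{\mathsf{SFan}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title[Stability over complete local rings via an adjunction]{Stability over complete local rings via a tensor--Hom adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of van Garderen's theorem that, for a module finite algebra over a complete local ring, the semistable modules along a face of the silting fan form the module category of an explicit algebra. The equivalence is a tensor--Hom adjunction, and it is checked by applying one exact sequence to two triangles. The proof needs no reduction to the closed fibre, no t-structures and no tilting theorem, and it does not assume the finite dimensional case. We also recover the applications to compound Du Val singularities, without assuming that the singularity is isolated.
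\end{abstract}

\maketitle

\section{Introduction}

Over a finite dimensional algebra, a 2-term presilting complex determines a cone of King stability conditions whose semistable modules form the module category of another algebra \cite{Jasso,BST,Yur,Asai}. Van Garderen \cite{vG} extended this to module finite algebras over complete local rings, and used the extension to describe the semistable modules for noncommutative minimal models of compound Du Val (cDV) singularities.

The purpose of this paper is to prove that theorem directly from the definitions. We treat general algebras in \S\ref{sec:general}, where the main proof occupies \S\S\ref{sec:king}--\ref{sec:main}, and cDV singularities in \S\ref{sec:cDV}.

\subsection{Semistable modules over a complete local ring}

Let $\Lambda$ be a module finite algebra over a complete local Noetherian commutative ring $(R,\m)$. Each $\theta\in\K_0(\proj\Lambda)_\R$ defines a category $\cS_\theta\subset\fl\Lambda$ of semistable modules of finite length. For a basic 2-term presilting complex $U$, we write $|U|$ for the number of its indecomposable summands and $\cone^\circ U$ for the set of strictly positive combinations of their classes. The following combines the main results \cite[Proposition 2.14, Theorem 2.15]{vG}.

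\begin{introthm}[Theorem \ref{thm:main}]\label{intro:main}
  Let $T$ be the Bongartz completion of $U$, and let $e\in E=\End_{\Kb(\Lambda)}(T)$ be the projection onto $U$. Then every $\theta\in\cone^\circ U$ satisfies
  \[
    \cS_\theta=\{M\in\fl\Lambda\mid \Hom_{\D(\Lambda)}(T,M[1])=0,\ \Hom_{\D(\Lambda)}(U,M)=0\},
  \]
  and there are mutually inverse equivalences of abelian categories
  \[
    \Hom_{\D(\Lambda)}(T,-)\colon\ \cS_\theta\ \rightleftarrows\ \fl E/(e)\ \colon -\otimes_E\HH^0T.
  \]
  The simple objects of $\cS_\theta$ are the $\theta$-stable modules, and there are $|T|-|U|$ of them.
\end{introthm}

An induction on length shows that $\cS_\theta$ consists of the modules orthogonal to $U$. This step adapts the finite dimensional argument of Yurikusa \cite{Yur} and Br\"ustle--Smith--Treffinger \cite{BST}. Our contribution is the proof of the equivalence. It concerns two morphisms whose cones are sums of copies of $U$: the differential $d$ of $U$, and the map $\iota$ from $\Lambda$ to the Bongartz complement. If $M$ is orthogonal to $U$ and $N$ is an $E/(e)$-module, then the functors
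\[
  \Hom(-,M)\qquad\text{and}\qquad N\otimes_E\Hom(-,T)
\]
invert every such morphism. Inverting $d$ shows that $N\otimes_E\HH^0T$ is orthogonal to $U$, and inverting $\iota$ shows that the unit and counit are isomorphisms.

The proof in \cite{vG} passes to $\Lambda/\m\Lambda$ by a theorem of Kimura \cite{Kimura}, applies Asai's finite dimensional results \cite{Asai}, compares the hearts of two t-structures, and concludes by Morita theory for DG algebras. None of these steps is needed here.

The orthogonal category also has module theoretic treatments. Jasso \cite[Theorem 3.8]{Jasso} obtains the equivalence for finite dimensional algebras from the Brenner--Butler theorem. The closest work for general rings is that of Angeleri H\"ugel--Marks--Vit\'oria \cite[Proposition 3.3, Theorem 3.5]{AMV}. They construct a reflection using two torsion pairs, pass to the associated ring epimorphism $\Lambda\to B$, and identify $B$ by constructing a surjection from $\End_\Lambda(\HH^0T)$ and computing its kernel. Our argument starts from $E/(e)$ itself, so there is no reflection or projective generator to construct and no ring to identify. The idea that $\iota$ becomes invertible once $U$ is killed comes from silting reduction \cite{IY,Jasso,Borve}, but we use no results from that theory.

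\subsection{Consequences for cDV singularities}

The induction on length also shows that the cones $\cone^\circ U$ form a fan $\SFan\Lambda$. For minimal models of cDV singularities this fan is an intersection arrangement $X_{\Gamma,J}$ in the sense of Iyama--Wemyss \cite{IWTits}, and Theorem \ref{intro:main} takes the following form.

\begin{introthm}[Proposition \ref{prop:cDVfan}, Theorem \ref{thm:cDV}]
  Let $\Lambda$ be a noncommutative minimal model of a cDV singularity, of Dynkin type $(\Gamma,J)$. Then $\SFan\Lambda=X_{\Gamma,J}$. If $\theta$ lies in a face of codimension $k$, then there are exactly $k$ stable modules, and
  \[
    \cS_\theta\simeq\fl\Lambda_N/(e)
  \]
  for a noncommutative minimal model $\Lambda_N$ and an idempotent $e\in\Lambda_N$.
\end{introthm}

This recovers \cite[Propositions 3.4 and 3.5, Theorem 3.8]{vG}, where the last equivalence is stated for isolated singularities only. As in that paper, the application relies on known facts about preprojective algebras and minimal models, which we state in \S\ref{sec:cDV}.

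\section{Stability and silting}\label{sec:general}

Throughout this section $(R,\m)$ and $\Lambda$ are as in the introduction. Modules are right modules, $\Hom$ without a subscript is taken in the derived category $\D(\Lambda)$, and $\ell$ denotes length over $R$. A module over a module finite $R$-algebra has finite length exactly when it has finite length over $R$. The category $\Kb(\Lambda)=\Kb(\proj\Lambda)$ is Krull--Schmidt, with morphism spaces finitely generated over $R$.

\subsection{King stability and presilting complexes}\label{sec:king}

A vector $\theta=\sum_j c_j[P_j]$ in $\K_0(\proj\Lambda)_\R$ defines a function
\[
  \theta(M)=\textstyle\sum_j c_j\,\ell\Hom(P_j,M)
\]
on $\fl\Lambda$, which is additive on short exact sequences. Following King \cite{King}, we call $M$ \emph{semistable} if $\theta(M)=0$ and $\theta\leq0$ on all submodules of $M$. Equivalently, $\theta(M)=0$ and $\theta\geq0$ on all quotients of $M$. A nonzero semistable module is \emph{stable} if $\theta<0$ on its proper nonzero submodules. The semistable modules form the full subcategory $\cS_\theta$.

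A \emph{2-term} complex is an object $X=(X^{-1}\xrightarrow{d}X^0)$ of $\Kb(\Lambda)$. For a module $M$ we have $\Hom(X,M[i])=0$ unless $i\in\{0,1\}$, and there is an exact sequence
\begin{equation}\label{eq:four}
  0\to\Hom(X,M)\to\Hom(X^0,M)\xrightarrow{d^*}\Hom(X^{-1},M)\to\Hom(X,M[1])\to0.
\end{equation}
Hence $\Hom(X,M)=\Hom_\Lambda(\HH^0X,M)$, and $M\mapsto\Hom(X,M[1])$ is right exact. If $Y$ is also a 2-term complex, then
\begin{equation}\label{eq:H0}
  \Hom(X,Y[1])\simeq\Hom(X,(\HH^0Y)[1]),
\end{equation}
because both sides are the quotient of $\Hom(X^{-1},Y^0)$ by the maps $d_Ya+bd_X$.

A 2-term complex $U$ is \emph{presilting} if $\Hom(U,U[1])=0$, and \emph{silting} if it also generates $\Kb(\Lambda)$ as a thick subcategory. It is \emph{basic} if its indecomposable summands $U_i$ are pairwise non-isomorphic. We write $\psilt\Lambda\supset\silt\Lambda$ for the sets of isomorphism classes of basic 2-term presilting and silting complexes. For $U\in\psilt\Lambda$ we put
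\[
  \begin{aligned}
    \cone^\circ U&=\{\textstyle\sum_i a_i[U_i]\mid a_i>0\}\subset\K_0(\proj\Lambda)_\R,\\
    \cW_U&=\{M\in\Mod\Lambda\mid\Hom(U,M)=0=\Hom(U,M[1])\}.
  \end{aligned}
\]
By \eqref{eq:four}, the category $\cW_U$ consists of the modules on which $d_U^*$ is bijective. As $d_U^*$ is a natural transformation between exact functors, $\cW_U$ is closed under kernels, cokernels and extensions.

\begin{lemma}\label{lem:king}
  Let $U\in\psilt\Lambda$, $\theta\in\cone^\circ U$ and $M\in\fl\Lambda$. Then $\Hom(U,M[1])=0$ if and only if $\theta\geq0$ on all quotients of $M$. Moreover, $\cS_\theta=\cW_U\cap\fl\Lambda$.
\end{lemma}
\begin{proof}
  Write $\theta=\sum_i a_i[U_i]$ with $a_i>0$. Taking lengths in \eqref{eq:four} gives
  \begin{equation}\label{eq:euler}
    \theta(M)=\textstyle\sum_i a_i\big(\ell\Hom(U_i,M)-\ell\Hom(U_i,M[1])\big).
  \end{equation}
  If the right exact functor $\Hom(U,-[1])$ vanishes on $M$, then it vanishes on every quotient of $M$, and so $\theta\geq0$ on these quotients.

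  We prove the converse by induction on the length of $M$. If $\Hom(U,M)=0$, then it follows from \eqref{eq:euler} and $\theta(M)\geq0$. Otherwise some map $\HH^0U\to M$ has an image $L\neq0$. The functor $\Hom(U,-[1])$ vanishes on $\HH^0U$ by \eqref{eq:H0}, and hence on $L$. It vanishes on $M/L$ by induction, and hence on $M$.

  Thus $M$ is semistable if and only if $\Hom(U,M[1])=0$ and $\theta(M)=0$. By \eqref{eq:euler} this says that $M\in\cW_U$.
\end{proof}

\subsection{The Bongartz completion}

The set $\silt\Lambda$ is partially ordered by declaring $T\geq Y$ when $\Hom(T,Y[1])=0$ \cite[Theorem 2.11]{AI}. The \emph{Bongartz completion} of $U\in\psilt\Lambda$ is the greatest element that has $U$ as a summand. We include its standard construction \cite{Aihara,IJY}. A finite set of generators of the $R$-module $\Hom(U,\Lambda[1])$ defines a map $g\colon U^n\to\Lambda[1]$, which we complete to a triangle
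\begin{equation}\label{eq:bongartz}
  \Lambda\xrightarrow{\ \iota\ }V\longrightarrow U^n\xrightarrow{\ g\ }\Lambda[1].
\end{equation}
Here $V$ is a 2-term complex. Let $T$ be the basic complex with $\add T=\add(U\oplus V)$.

\begin{lemma}\label{lem:bongartz}
  The complex $T$ is the Bongartz completion of $U$. If $Y$ is a module or a 2-term complex, then $\Hom(U,Y[1])=0$ if and only if $\Hom(T,Y[1])=0$.
\end{lemma}
\begin{proof}
  The second claim follows from the exact sequence
  \[
    \Hom(U^n,Y[1])\to\Hom(V,Y[1])\to\Hom(\Lambda,Y[1])=0.
  \]
  The map $\Hom(U,g)$ is surjective and $\Hom(U,U^n[1])=0$, so \eqref{eq:bongartz} gives $\Hom(U,V[1])=0$. The second claim for $Y=T$ now shows that $T$ is presilting, and $T$ generates $\Lambda$ by \eqref{eq:bongartz}. The same claim gives $T\geq Y$ for any $Y\in\silt\Lambda$ having $U$ as a summand.
\end{proof}

\subsection{Semistable modules as a module category}\label{sec:main}

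Keep $U$, $V$ and $T$ as above. Let $E=\End(T)$, and let $e\in E$ be the projection onto $U$. We regard $\Mod E/(e)$ as the category of $E$-modules $N$ with $Ne=0$. The $(E,\Lambda)$-bimodule $\HH^0T=\Hom(\Lambda,T)$ gives an adjoint pair
\[
  G=-\otimes_E\HH^0T\colon\ \Mod E\ \rightleftarrows\ \Mod\Lambda\ \colon\Hom(T,-)=F.
\]
The following observation is the key to the proof.

\begin{lemma}\label{lem:invert}
  Let $X\xrightarrow{s}Y\to U^r\to X[1]$ be a triangle in $\Kb(\Lambda)$. For $M\in\cW_U$ and $N\in\Mod E/(e)$, both $\Hom(-,M)$ and $N\otimes_E\Hom(-,T)$ send $s$ to a bijection.
\end{lemma}
\begin{proof}
  For $Z=M$ and for $Z=T$ we have $\Hom(U,Z[1])=0$, so the sequence
  \[
    \Hom(U^r,Z)\to\Hom(Y,Z)\xrightarrow{s^*}\Hom(X,Z)\to0
  \]
  is exact. For $Z=M$ its first term is zero. For $Z=T$ its first term is $(Ee)^r$, which is killed by the right exact functor $N\otimes_E-$ because $Ne=0$.
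\end{proof}

We apply the lemma first to the differential of $U$, and then to $\iota$.

\begin{prop}\label{prop:equiv}
  The functors $F$ and $G$ restrict to mutually inverse equivalences between $\cW_U$ and $\Mod E/(e)$.
\end{prop}
\begin{proof}
  Let $M\in\cW_U$ and $N\in\Mod E/(e)$. Then $(FM)e\simeq\Hom(U,M)=0$, so $FM\in\Mod E/(e)$. For $P\in\proj\Lambda$ there is a natural isomorphism
  \[
    \Hom(P,GN)\simeq N\otimes_E\Hom(P,T).
  \]
  The map $d\colon U^{-1}\to U^0$ has cone $U$, so Lemma \ref{lem:invert} shows that $\Hom(d,GN)$ is bijective. Hence $GN\in\cW_U$, and the adjunction restricts to the two subcategories.

  An $E$-linear map $\varphi\colon N\to FM$ induces maps
  \[
    \varphi_X\colon N\otimes_E\Hom(X,T)\to\Hom(X,M),\qquad x\otimes f\mapsto\varphi(x)\circ f,
  \]
  natural in $X\in\Kb(\Lambda)$. Here $\varphi_T$ is $\varphi$ itself, and $\varphi_\Lambda\colon GN\to M$ is its adjoint. The source and target of $\varphi_U$ vanish, and Lemma \ref{lem:invert} for $s=\iota$ identifies $\varphi_V$ with $\varphi_\Lambda$. Since $\add T=\add(U\oplus V)$, it follows that $\varphi$ is bijective if and only if its adjoint is bijective. The unit $N\to FGN$ and counit $GFM\to M$ correspond to identity maps under the adjunction, so they are isomorphisms.
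\end{proof}

\begin{theorem}\label{thm:main}
  Let $U\in\psilt\Lambda$ have Bongartz completion $T$, and let $\theta\in\cone^\circ U$.
  \begin{enumerate}
  \item $\cS_\theta=\{M\in\fl\Lambda\mid\Hom(T,M[1])=0=\Hom(U,M)\}$.
  \item $F$ and $G$ restrict to mutually inverse equivalences of abelian categories between $\cS_\theta$ and $\fl E/(e)$.
  \item $\cS_\theta$ is a length category whose simple objects are the $\theta$-stable modules. Up to isomorphism there are $|T|-|U|$ of them.
  \end{enumerate}
\end{theorem}
\begin{proof}
  By Lemma \ref{lem:king} we have $\cS_\theta=\cW_U\cap\fl\Lambda$. In particular $\cS_\theta$ is an exact abelian subcategory of $\fl\Lambda$, and (1) follows from Lemma \ref{lem:bongartz}.

  (2) As $\HH^0T$ is finitely generated over $R$, both $F$ and $G$ preserve finite length over $R$. The equivalences of Proposition \ref{prop:equiv} therefore restrict as claimed.

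  (3) A submodule $L$ of a semistable module is semistable exactly when $\theta(L)=0$, so the simple objects of $\cS_\theta$ are the stable modules. Since $T$ is basic and $\Kb(\Lambda)$ is Krull--Schmidt, $E/\rad E$ is a product of division rings, one for each indecomposable summand $T_i$ of $T$. The corresponding simple module $S_i$ satisfies $S_ie=0$ exactly when $T_i$ is not a summand of $U$. The count now follows from (2).
\end{proof}

\begin{rem}
  The category $\cS_\theta$ is also described in \cite[Proposition 2.14(2)]{vG}, as the category of objects $X$ in
  \[
    \cH_T=\{X\in\Db(\fl\Lambda)\mid\Hom(T,X[i])=0\text{ for all }i\neq0\}
  \]
  with $\Hom(U,X)=0$. Semistable modules have these properties by part (1). Conversely, such an $X$ satisfies $\Hom(U,X[i])=0$ for all $i$. The triangle \eqref{eq:bongartz} then gives $\HH^iX\simeq\Hom(V,X[i])=0$ for $i\neq0$, so $X$ lies in $\cW_U\cap\fl\Lambda=\cS_\theta$.
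\end{rem}

\subsection{The silting fan}

For the applications we need to know how the cones fit together. We use one result of Aihara--Iyama \cite[Theorem 2.27]{AI}: the classes of the indecomposable summands of a basic silting complex form a basis of $\K_0(\proj\Lambda)$. With Lemma \ref{lem:bongartz}, this shows that the summands of any $U\in\psilt\Lambda$ have linearly independent classes. The closure of $\cone^\circ U$ is thus a simplicial cone, whose relatively open faces are the cones $\cone^\circ U'$ of the summands $U'$ of $U$.

For an ideal $I\subset\m$ write $\overline{(-)}=-\otimes_RR/I$. By \eqref{eq:four} and \eqref{eq:H0}, any 2-term complexes $X,Y$ satisfy
\begin{equation}\label{eq:reduce}
  \Hom(X,Y[1])\otimes_RR/I\simeq\Hom(X,\overline{\HH^0Y}[1])\simeq\Hom_{\Kb(\overline\Lambda)}(\overline X,\overline Y[1]).
\end{equation}
By Nakayama's lemma, these modules vanish if and only if $\Hom(X,Y[1])=0$. This use of Nakayama's lemma follows \cite{EJR,Kimura}. The next two statements are \cite[Propositions 2.10 and 2.11]{vG}, where they are deduced from \cite{DIJ,Kimura}.

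\begin{prop}\label{prop:fan}
  The cones $\cone^\circ U$ for $U\in\psilt\Lambda$ are pairwise disjoint, and hence are the faces of a simplicial fan $\SFan\Lambda$.
\end{prop}
\begin{proof}
  Let $\theta\in\cone^\circ U\cap\cone^\circ U'$. By Lemma \ref{lem:king}, the functors $\Hom(U,-[1])$ and $\Hom(U',-[1])$ vanish on the same finite length modules. The second vanishes on $\HH^0U'\otimes_RR/\m$, so \eqref{eq:reduce} gives $\Hom(U,U'[1])=0$. By symmetry $U\oplus U'$ is presilting, and its distinct indecomposable summands have linearly independent classes. The two expressions for $\theta$ therefore involve the same summands, and $U\simeq U'$.
\end{proof}

\begin{prop}\label{prop:quot}
  For any ideal $I\subset\m$, reduction modulo $I$ identifies the fan $\SFan\Lambda$ with $\SFan\overline\Lambda$.
\end{prop}
\begin{proof}
  The ring $\Lambda$ is semiperfect and $I\Lambda\subset\rad\Lambda$, so $\proj\Lambda\to\proj\overline\Lambda$ is full, essentially surjective and reflects isomorphisms. Hence the Grothendieck groups agree, every 2-term complex lifts, and a nonzero 2-term complex has nonzero reduction. By \eqref{eq:reduce}, a 2-term complex is presilting if and only if its reduction is.

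  Lifting an element of $\psilt\overline\Lambda$ one indecomposable summand at a time thus gives an element of $\psilt\Lambda$ with the same cone. So each face of $\SFan\overline\Lambda$ is a face of $\SFan\Lambda$. Conversely, if $U\in\psilt\Lambda$ then $\overline U$ is presilting, so $[\overline U]=[U]$ lies in a face of $\SFan\overline\Lambda$. This face meets $\cone^\circ U$, and equals it by Proposition \ref{prop:fan}.
\end{proof}

\section{Application to cDV singularities}\label{sec:cDV}

We first compute the silting fan of a contracted preprojective algebra, and then transfer it to the minimal models using Proposition \ref{prop:quot}.

\subsection{Intersection arrangements and contracted preprojective algebras}

Let $\Gamma$ be an extended ADE Dynkin graph. Its Weyl group $W$ acts on $\R^\Gamma$ by the dual of the reflection representation, with the nonnegative orthant $C$ as fundamental chamber. For a set of vertices $J\subset\Gamma$, the \emph{intersection arrangement} $X_{\Gamma,J}$ is the fan formed by those relatively open faces of the cones $\pm wC$, $w\in W$, which lie in the coordinate subspace $\R^J$.

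Let $\Pi$ be the completed preprojective algebra of $\Gamma$ over $\C$, which is module finite over a complete local Du Val singularity. The vertex idempotents $e_v$ give a basis $[e_v\Pi]$ that identifies $\K_0(\proj\Pi)_\R$ with $\R^\Gamma$. We use the following known case.

\begin{theorem}[{Kimura--Mizuno \cite[Theorem 1.1 and \S3]{KM}}]\label{thm:KM}
  The closed cones spanned by the basic 2-term silting complexes of $\Pi$ are exactly the cones $\pm wC$ for $w\in W$.
\end{theorem}

Put $e_J=\sum_{v\in J}e_v$. The next result is due to Iyama--Wemyss \cite{IWTits}. We deduce it from Theorem \ref{thm:KM} by sign coherence, as is done for idempotent subalgebras of finite dimensional algebras in \cite[\S4]{AHIKM}.

\begin{prop}\label{prop:contracted}
  The silting fan of $e_J\Pi e_J$ is $X_{\Gamma,J}$.
\end{prop}
\begin{proof}
  The equivalence $\proj e_J\Pi e_J\simeq\add e_J\Pi$ makes $\Kb(e_J\Pi e_J)$ a full subcategory of $\Kb(\Pi)$. Each face of $\SFan e_J\Pi e_J$ is therefore a face of $\SFan\Pi$ inside $\R^J$.

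  Conversely, let $U\in\psilt\Pi$ satisfy $\cone^\circ U\subset\R^J$. After removing contractible summands, its differential $d$ lies in the radical of $\proj\Pi$. As $U$ is presilting, every map $U^{-1}\to U^0$ has the form $da+bd$ and so lies in the radical. Hence $U^{-1}$ and $U^0$ have no common nonzero summand. Since $[U^0]-[U^{-1}]\in\R^J$, both belong to $\add e_J\Pi$, and $U$ comes from $e_J\Pi e_J$. The claim now follows from Theorem \ref{thm:KM}.
\end{proof}

\subsection{Noncommutative minimal models}

Let $R=\C[\![x,y,z,t]\!]/(f+tg)$ be a cDV singularity, where $f\in\C[\![x,y,z]\!]$ defines a Du Val singularity. It is a normal Gorenstein domain of dimension three, and we allow it to be non-isolated. A reflexive $R$-module $M$ is \emph{modifying} if $\End_R(M)$ is maximal Cohen--Macaulay, and \emph{maximal modifying} if $\add M$ is maximal among modifying modules. The \emph{noncommutative minimal models} are the algebras $\Lambda_M=\End_R(M)$ with $M$ basic and maximal modifying.

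We say that $\Lambda_M$ has \emph{Dynkin type} $(\Gamma,J)$ if $\Lambda_M/t\Lambda_M\simeq e_J\Pi e_J$. With $t$ chosen generically, every minimal model has a Dynkin type \cite[\S9]{IWTits}.

\begin{prop}\label{prop:cDVfan}
  If $\Lambda_M$ has Dynkin type $(\Gamma,J)$, then reduction modulo $t$ identifies $\SFan\Lambda_M$ with $X_{\Gamma,J}$. The category $\cS_\theta$ is constant along each face, and has exactly $k$ stable modules on a face of codimension $k$.
\end{prop}
\begin{proof}
  The fans agree by Propositions \ref{prop:quot} and \ref{prop:contracted}. If $T$ is the Bongartz completion of $U$, then the face $\cone^\circ U$ has codimension $|T|-|U|$, so Theorem \ref{thm:main} gives the rest.
\end{proof}

To identify the algebra $E$ we use two further facts about minimal models.
\begin{enumerate}
\item[(a)] There is a bimodule isomorphism $\Lambda_M\simeq\Hom_R(\Lambda_M,R)$ \cite[\S2]{IR}.
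\item[(b)] Any algebra derived equivalent to $\Lambda_M$ is isomorphic to $\End_R(N)$ for a maximal modifying module $N$ \cite[Corollary 1.17]{IW}.
\end{enumerate}
Neither requires $R$ to be isolated. That (a) forces silting complexes to be tilting is an observation of Iyama \cite[Appendix A]{KM}, whose 2-term case we check below.

\begin{theorem}\label{thm:cDV}
  Let $\Lambda_M$ have Dynkin type $(\Gamma,J)$. For each $\theta\in X_{\Gamma,J}$ there are a noncommutative minimal model $\Lambda_N$, an idempotent $e\in\Lambda_N$, and an equivalence of abelian categories $\cS_\theta\simeq\fl\Lambda_N/(e)$.
\end{theorem}
\begin{proof}
  Proposition \ref{prop:cDVfan} and Theorem \ref{thm:main} give $\cS_\theta\simeq\fl\End(T)/(e)$ for some $T\in\silt\Lambda_M$. As $T$ is presilting, the map
  \[
    \End(T^{-1})\oplus\End(T^0)\to\Hom(T^{-1},T^0),\qquad(a,b)\mapsto da+bd
  \]
  is surjective. By (a) we have $\Hom_R(\Hom(P,Q),R)\simeq\Hom(Q,P)$, naturally in $P,Q\in\proj\Lambda_M$. The $R$-dual of the above surjection is therefore the map $h\mapsto(hd,dh)$ on $\Hom(T^0,T^{-1})$, and it is injective. Its kernel is $\Hom(T,T[-1])$, so $T$ is a tilting complex.

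  The endomorphism algebra of a tilting complex is derived equivalent to $\Lambda_M$ by Rickard's theorem \cite{Rickard}. Hence (b) gives $\End(T)\simeq\End_R(N)$ with $N$ maximal modifying, and $N$ is basic because $T$ is.
\end{proof}

\begin{rem}
  The proof in \cite{vG} uses the classification of 2-term tilting complexes by maximal modifying modules, which is where the isolated hypothesis enters. The argument above does not need to know which $N$ occurs. For the relation between chambers and maximal modifying modules in the non-isolated case, see Tomonaga \cite{Tom}.
\end{rem}

\end{document}
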